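\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[top=30mm, left=23mm, right=23mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\begin{document}
\title{\Large\textbf{INTERSECTING SUBFAMILIES OF UNION-CLOSED FAMILIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finite union-closed family with a non-empty member has an intersecting subfamily containing at least half of its sets. This answers a question of Nagel, who proposed the statement as a weak form of the Union-Closed Conjecture. In fact every maximal intersecting subfamily is this large, and some intersecting subfamily has more than half of the sets unless the family is a Boolean algebra.\par We also extend the lower bound of Buci\'c, Letzter, Sudakov and Tran on saturated families from power-sets to union-closed families.
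\end{abstract}

\section{Introduction}

Let $\F$ be a family of subsets of a finite set $X$. We call $\F$ {\em union-closed} if $A\cup B\in\F$ whenever $A,B\in\F$, and {\em non-trivial} if it has a non-empty member. Frankl's Union-Closed Conjecture asserts that, for every non-trivial union-closed family, some element of $X$ lies in at least half of its sets. Gilmer \cite{gilmer} was the first to prove this with a positive constant in place of $1/2$. His constant was raised to $(3-\sqrt5)/2$ by Alweiss, Huang and Sellke \cite{ahs}, Chase and Lovett \cite{cl}, Pebody \cite{pebody} and Sawin \cite{sawin}, and later refinements have brought it to about $0.3827$ (see Liu \cite{liu}). Bruhn and Schaudt \cite{bs} survey the earlier history of the problem.

A family $\I$ is {\em intersecting} if $A\cap B\neq\emptyset$ for all $A,B\in\I$; in particular, $\emptyset\notin\I$. The members of $\F$ containing a given element form an intersecting family. So the Union-Closed Conjecture predicts that half of the sets in $\F$ can be chosen so that any two of them meet. Can we prove this much, without asking for an element common to all of them?

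This question was posed by Nagel \cite[Question 3.16]{nagel}. As far as we know, the best bounds for it until now have been those inherited from the results above. When $\F$ is the power-set $\mathcal P(X)$, Erd\H{o}s, Ko and Rado \cite{ekr} observed that every maximal intersecting family contains exactly half of the sets, since it contains one set from each complementary pair. A general union-closed family has no such pairing. We show that the lower bound holds nevertheless.

\begin{theorem}\label{thm:main}
Let $\F$ be a non-trivial union-closed family. Then every maximal intersecting subfamily of $\F$ has size at least $|\F|/2$. Moreover, $\F$ has an intersecting subfamily of size greater than $|\F|/2$, unless $\F$ is a Boolean algebra.
\end{theorem}

\noindent (Here `maximal' refers to inclusion, and a {\em Boolean algebra} is the family of all unions, including the empty one, of some collection of pairwise disjoint non-empty sets.)\\

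Theorem \ref{thm:main} is best possible, since a Boolean algebra splits into pairs of disjoint sets. Its second assertion is the counterpart, for intersecting subfamilies, of Poonen's conjecture \cite{poonen} that Boolean algebras are the only extremal families for the Union-Closed Conjecture.

The first assertion is the case $s=2$ of a more general result. For $s\geq2$, say that $\I$ is {\em $s$-saturated in $\F$} if it is maximal among the subfamilies of $\F\setminus\{\emptyset\}$ that do not have $s$ pairwise disjoint members. Erd\H{o}s and Kleitman \cite{ek} conjectured that, for $|X|\geq s-1$, an $s$-saturated family in $\mathcal P(X)$ contains at least a fraction $1-2^{-(s-1)}$ of all sets. Buci\'c, Letzter, Sudakov and Tran \cite{blst} proved the lower bound $1-1/s$. It turns out that their bound needs only closure under unions.

\begin{theorem}\label{thm:sat}
Let $s\geq2$, and let $\F$ be a union-closed family containing $s-1$ pairwise disjoint non-empty sets. If $\I$ is $s$-saturated in $\F$, then
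$$|\I|\geq\left(1-\frac1s\right)|\F|.$$
\end{theorem}

Nagel also asked how frequent the most frequent element must be in a union-closed family that is itself intersecting \cite[Question 3.18]{nagel}. We show in Section 3 that the best constant here is the same as for arbitrary union-closed families. None of our results improves the constant in the Union-Closed Conjecture itself; we close with a problem lying between that conjecture and Theorem \ref{thm:main}.

\section{Proofs of main results}

Adding the empty set to $\F$ keeps it union-closed and does not change its intersecting or $s$-saturated subfamilies. So in proving the lower bounds we may assume that $\emptyset\in\F$. For $U\subseteq X$, we write $U^\circ$ for the union of all members of $\F$ contained in $U$. Then $U^\circ\in\F$, and
\begin{equation}\label{eq:interior}
C\subseteq U^\circ\iff C\subseteq U\qquad\text{for all } C\in\F.
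\end{equation}

If $B\in\F$ is fixed, then $A\mapsto A\cup B$ is injective on the members of $\F$ that are disjoint from $B$. We need a substitute for this map when $B$ is allowed to depend on $A$.

\begin{lemma}\label{lem:rank}
Let $\F$ be a union-closed family with $\emptyset\in\F$, and let $\A\subseteq\F$. For each $A\in\A$, let $B_A$ be a subset of $X$ disjoint from $A$. Then the family
$$\Z=\{(B_A\cup S)^\circ:\ A\in\A,\ S\subseteq A\}$$
has size at least $|\A|$.
\end{lemma}

\begin{proof}
Consider the real matrix with rows indexed by $\A$ and columns indexed by $\Z$, whose $(C,Z)$ entry is $1$ if $C\subseteq Z$ and $0$ otherwise. It suffices to show that its rows are linearly independent.

Suppose instead that there are reals $\lambda_C$, for $C\in\A$, not all zero, such that
$$\sum_{C\in\A:\ C\subseteq Z}\lambda_C=0\qquad\text{for all }Z\in\Z.$$
Choose $A\in\A$ maximal under inclusion subject to $\lambda_A\neq0$. Taking $Z=(B_A\cup S)^\circ$ and using (\ref{eq:interior}), we obtain
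$$\sum_{C\in\A:\ C\setminus B_A\subseteq S}\lambda_C=0\qquad\text{for all }S\subseteq A.$$
We multiply this equation by $(-1)^{|A\setminus S|}$ and sum over all $S\subseteq A$. For any set $T$, the sum of $(-1)^{|A\setminus S|}$ over the sets $S$ with $T\subseteq S\subseteq A$ is $1$ if $T=A$ and $0$ otherwise. Hence
$$\sum_{C\in\A:\ C\setminus B_A=A}\lambda_C=0.$$
The set $A$ occurs in this sum, because it is disjoint from $B_A$. Every other set $C$ that occurs strictly contains $A$, and so has $\lambda_C=0$. Thus $\lambda_A=0$, a contradiction.
\end{proof}

We remark that Lemma \ref{lem:rank} is a variant of Ahlswede and Daykin's extension \cite{ad} of the Marica--Sch\"onheim inequality \cite{ms}. After taking complements, their result says that if every member of a family $\A$ is disjoint from some member of a family $\mathcal B$, then there are at least $|\A|$ distinct sets $A\cup B$ with $A\in\A$ and $B\in\mathcal B$. That inequality would be enough for the case $s=2$. For larger $s$ we also need to know that each set counted lies inside some $A\cup B_A$. The idea of finding $s$ separate copies of $\F\setminus\I$ by linear independence comes from the proof for power-sets in \cite{blst}.

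\begin{proof}[Proof of Theorem \ref{thm:sat}]
Assume that $\emptyset\in\F$, and let $\A=\F\setminus\I$. We first note that for each $A\in\A$ there are pairwise disjoint sets $Y_1(A),\ldots,Y_{s-1}(A)\in\I$, all disjoint from $A$. For $A\neq\emptyset$ this follows from the maximality of $\I$. For $A=\emptyset$ we may use the sets chosen for any other member of $\A$. If there is no other member, then $\I=\F\setminus\{\emptyset\}$ and we use the hypothesis on $\F$.

For $U\subseteq X$, let $\nu(U)$ be the largest number of pairwise disjoint members of $\I$ contained in $U$. By (\ref{eq:interior}) we have $\nu(U^\circ)=\nu(U)$. Since $\nu(X)\leq s-1$, the families
$$\F_j=\{Z\in\F:\ \nu(Z)=j\},\qquad 0\leq j\leq s-1,$$
partition $\F$.

Fix $j$, and let $B_A=Y_1(A)\cup\ldots\cup Y_j(A)$ for each $A\in\A$ (so $B_A=\emptyset$ if $j=0$). If $S\subseteq A$, then certainly $\nu(B_A\cup S)\geq j$. On the other hand, $B_A\cup S$ is disjoint from the $s-1-j$ sets $Y_{j+1}(A),\ldots,Y_{s-1}(A)$. As $\I$ does not have $s$ pairwise disjoint members, it follows that $\nu(B_A\cup S)\leq j$. Therefore $(B_A\cup S)^\circ\in\F_j$, and Lemma \ref{lem:rank} gives $|\F_j|\geq|\A|$.

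Summing over $j$, we get $|\F|\geq s|\A|=s(|\F|-|\I|)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The maximal intersecting subfamilies of $\F$ are precisely the $2$-saturated ones, so the first assertion follows from Theorem \ref{thm:sat}.

Now suppose that no intersecting subfamily has size greater than $|\F|/2$. Then every maximal one has size exactly $|\F|/2$. Also $\emptyset\in\F$, as otherwise the first assertion, applied to $\F\cup\{\emptyset\}$, would give a larger one. We may assume that $X$ is the union of all the members of $\F$, so that $X\in\F$ and $X\neq\emptyset$. We will show that $\F$ is closed under complements.

For $A\in\F$, write $A^*=(X\setminus A)^\circ$. Thus a member of $\F$ is disjoint from $A$ if and only if it is contained in $A^*$. It follows that $A\subseteq A^{**}$, and that $A\subseteq B$ implies $B^*\subseteq A^*$. These two facts give $A^{***}=A^*$. We partition $\F$ into the classes
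$$[A]=\{B\in\F:\ B^*=A^*\}.$$
Since $[A^{**}]=[A]$, the map $[A]\mapsto[A^*]$ is an involution on the classes. It exchanges $[\emptyset]=\{\emptyset\}$ with $[X]=\{B\in\F:\ B^*=\emptyset\}$.

Let $\I$ be any maximal intersecting subfamily. It cannot contain both $A$ and $A^*$. If $A\notin\I$, then some member of $\I$ is disjoint from $A$ and so is contained in $A^*$, whence $A^*\in\I$ by maximality. So $A\in\I$ if and only if $A^*\notin\I$. In particular, $\I$ is a union of classes, the classes $[A]$ and $[A^*]$ are always distinct, and $\I$ contains exactly one of them.

We claim that
\begin{equation}\label{eq:balanced}
|[A]|=|[A^*]|\qquad\text{whenever }A\neq\emptyset\text{ and }A^*\neq\emptyset.
\end{equation}
To see this, consider the family consisting of $A$ and all members of $\F$ that strictly contain $A^*$. It is intersecting: $A$ and $A^*$ are non-empty, and any member of $\F$ not contained in $A^*$ meets $A$. Extend it to a maximal intersecting subfamily $\I$. Then $\I$ contains $[A]$ and is disjoint from $[A^*]$. Put
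$$\I'=(\I\setminus[A])\cup[A^*].$$

We check that $\I'$ is intersecting. Suppose first that $C\in\I$ is disjoint from some $D\in[A^*]$. Then $C\subseteq D^*=A^{**}$, and so $C^*\supseteq A^*$. This inclusion cannot be strict, as then both $C$ and $C^*$ would belong to $\I$. So $C\in[A]$, and $C$ has been removed. Suppose next that $D,D'\in[A^*]$ are disjoint. Then $D\subseteq(D')^*=D^*$, so $D=\emptyset$. But then $A^*\in[\emptyset]=\{\emptyset\}$, contrary to assumption.

Hence $|\I'|\leq|\F|/2=|\I|$, that is, $|[A^*]|\leq|[A]|$. The same argument applies with $A^*$ in place of $A$, since $A^{**}\supseteq A$ is non-empty, and gives the reverse inequality. This proves (\ref{eq:balanced}).

Now a maximal intersecting subfamily contains all of $[X]$, omits $\emptyset$, and by (\ref{eq:balanced}) contains exactly half of the remaining members of $\F$. As its size is $|\F|/2$, we must have $[X]=\{X\}$. But for any $A\in\F$, the only member of $\F$ disjoint from both $A$ and $A^*$ is the empty set, so $A\cup A^*\in[X]$. Therefore $A\cup A^*=X$, and $X\setminus A=A^*\in\F$. Being closed under unions and complements, $\F$ is a Boolean algebra.
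\end{proof}

\section{Intersecting union-closed families}

A maximal intersecting subfamily of a union-closed family is again union-closed. One might therefore hope to follow Theorem \ref{thm:main} with a frequency bound that exploits the intersecting property. The next result shows that this property alone gives no better constant.

The {\em frequency} of an element is the proportion of the members of $\F$ that contain it, and we write $\gamma(\F)$ for the largest frequency of an element.

\begin{proposition}\label{prop:same}
For every non-trivial union-closed family $\F$ and every $\epsilon>0$, there is a non-trivial intersecting union-closed family $\G$ with $\gamma(\G)\leq\gamma(\F)+\epsilon$. In particular, the Union-Closed Conjecture is equivalent to its special case for intersecting families.
\end{proposition}

\begin{proof}
Adding the empty set does not increase any frequency, so we may assume that $\emptyset\in\F$. We may also assume that $X\in\F$. Write $m=|\F|$. We regard a tuple $(A_1,\ldots,A_t)\in\F^t$ as a subset of the disjoint union of $t$ copies of $X$, and we let $\G$ consist of the tuples having more coordinates equal to $X$ than equal to $\emptyset$.

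Enlarging a tuple cannot decrease the first of these two numbers or increase the second, so $\G$ is union-closed. If two tuples are disjoint, then each has $\emptyset$ wherever the other has $X$. Between them they then have at least as many coordinates equal to $\emptyset$ as equal to $X$, so they cannot both lie in $\G$. Thus $\G$ is intersecting.

By symmetry, at least half of the tuples in $\F^{t-1}$ have at least as many coordinates equal to $X$ as equal to $\emptyset$. Appending $X$ to these shows that $|\G|\geq m^{t-1}/2$. Now choose $(A_1,\ldots,A_t)$ uniformly at random from $\G$. The $A_i$ all have the same distribution, so subadditivity of the entropy $H$ gives
$$H(A_1)\geq\frac{\log_2|\G|}{t}\geq\log_2 m-\frac{\log_2(2m)}{t}.$$
Entropy is continuous on the compact set of distributions on $\F$, and attains its maximum $\log_2 m$ only at the uniform distribution. So the distribution of $A_1$ tends to the uniform one as $t\to\infty$, and hence $\gamma(\G)\to\gamma(\F)$.
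\end{proof}

\section{An open problem}

A family is {\em $r$-wise intersecting} if any $r$ of its members, not necessarily distinct, have a common element. The Union-Closed Conjecture is equivalent to the statement that, for every $r$, each non-trivial union-closed family has an $r$-wise intersecting subfamily containing at least half of its sets. Theorem \ref{thm:main} is the case $r=2$. We have not been able to settle the next case.

\begin{question}\label{q:three}
Does every non-trivial union-closed family $\F$ have a $3$-wise intersecting subfamily of size at least $|\F|/2$?
\end{question}

Here it is no longer enough to take an arbitrary maximal subfamily. Indeed, if $|X|=3k+1$ then the sets of size at least $2k+1$ form a $3$-wise intersecting family. It is maximal in $\mathcal P(X)$, because any set of size at most $2k$ is covered by the complements of two of its members. However, it contains only an exponentially small proportion of the subsets of $X$.

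\begin{thebibliography}{99}

\bibitem{ad} R. Ahlswede and D. E. Daykin, Inequalities for a pair of maps $S\times S\to S$ with $S$ a finite set, {\em Math. Z.} {\bf 165} (1979), 267--289.

\bibitem{ahs} R. Alweiss, B. Huang and M. Sellke, Improved lower bound for Frankl's union-closed sets conjecture, arXiv:2211.11731.

\bibitem{bs} H. Bruhn and O. Schaudt, The journey of the union-closed sets conjecture, {\em Graphs Combin.} {\bf 31} (2015), 2043--2074.

\bibitem{blst} M. Buci\'c, S. Letzter, B. Sudakov and T. Tran, Minimum saturated families of sets, {\em Bull. London Math. Soc.} {\bf 50} (2018), 725--732.

\bibitem{cl} Z. Chase and S. Lovett, Approximate union closed conjecture, arXiv:2211.11689.

\bibitem{ek} P. Erd\H{o}s and D. J. Kleitman, Extremal problems among subsets of a set, {\em Discrete Math.} {\bf 8} (1974), 281--294.

\bibitem{ekr} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford} (2) {\bf 12} (1961), 313--320.

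\bibitem{gilmer} J. Gilmer, A constant lower bound for the union-closed sets conjecture, arXiv:2211.09055.

\bibitem{liu} J. Liu, Improving the lower bound for the union-closed sets conjecture via conditionally IID coupling, arXiv:2306.08824.

\bibitem{ms} J. Marica and J. Sch\"onheim, Differences of sets and a problem of Graham, {\em Canad. Math. Bull.} {\bf 12} (1969), 635--637.

\bibitem{nagel} N. Nagel, Notes on the union closed sets conjecture, arXiv:2208.03803.

\bibitem{pebody} L. Pebody, Extension of a method of Gilmer, arXiv:2211.13139.

\bibitem{poonen} B. Poonen, Union-closed families, {\em J. Combin. Theory Ser. A} {\bf 59} (1992), 253--268.

\bibitem{sawin} W. Sawin, An improved lower bound for the union-closed set conjecture, arXiv:2211.11504.

\end{thebibliography}

\end{document}
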